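\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\nm}{\mathrm{name}}
\newcommand{\st}{\mathrm{state}}
\newcommand{\Rewind}{\textup{\textsc{Rewind}}}

\title{Interactive Coding with Small Memory and High Rate:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fathollahi, Haeupler, Resch and Wootters showed that a two-party protocol $\Pi$ running in space $\log s$ can be protected against an $\eps$ fraction of adaptive corruptions at rate $1-O(\sqrt{\eps\log\log(1/\eps)})$, using $O_\eps(\log s\log|\Pi|)$ memory. We give a short, self-contained proof based on a new protocol. Its checkpoints are indexed by the clock, on which the parties always agree, and a one-page charging argument replaces the potential function analysis. The proof covers both alternating and arbitrary speaking orders. If the adversary may also choose, adaptively and for free, what is heard when both parties listen (a power the earlier analysis does not account for), we obtain only rate $1-O(\sqrt{\eps\log(1/\eps)})$.
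\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about \emph{coding for interactive communication}. Alice and Bob have a protocol $\Pi$ that was designed for a noiseless channel, and they must run it over a channel controlled by an adversary. The adversary knows their inputs, watches the conversation, and may flip an $\eps$ fraction of the transmitted bits. The task is to build a protocol $\Pi'$ that reaches the outcome of $\Pi$ regardless.

We consider two models. In the \emph{alternating} model, the parties take turns in both $\Pi$ and $\Pi'$. In the \emph{speak-or-listen} model of \cite{GHS14}, each party decides in each round whether to speak, so the speaking order may depend on the conversation. In either model, a scheme is judged by:
\begin{itemize}
\item its \defn{rate} $|\Pi|/|\Pi'|$, where $|\cdot|$ counts rounds;
\item the \defn{corruption budget} $\eps$ that it tolerates; and
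\item its \defn{running time}.
\end{itemize}
For small $\eps$, Haeupler \cite{H14} gave an efficient scheme of rate
\begin{equation}\label{eq:rate}
1-O\bigl(\sqrt{\eps\log\log(1/\eps)}\bigr), \tag{$\star$}
\end{equation}
and conjectured that this is optimal.

\paragraph{Small space interactive coding.}
A fourth measure is \defn{memory}. A protocol with $s$ states runs in space $\log s$, whereas the scheme of \cite{H14} stores the whole transcript. The question of avoiding this was raised in the (since retracted) manuscript \cite{HR18}. Chan et al.\ \cite{CLPS20} answered it for oblivious adversaries, and Efremenko et al.\ \cite{EHKKRS23} answered it for adaptive adversaries at a lower rate. Fathollahi, Haeupler, Resch and Wootters \cite{FHRW24} then reached the rate \eqref{eq:rate}; see Table~\ref{tab:prev}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Reference} & \textbf{Rate} & \textbf{Space} & \textbf{Adversary}\\
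\hline\hline
\cite{H14} & $1-O(\sqrt{\eps\log\log(1/\eps)})$ & $\Omega(|\Pi|)$ & Adaptive\\ \hline
\cite{CLPS20} & $1-O(\sqrt{\eps})$ & $O(\log s\log|\Pi|)$ & Oblivious\\ \hline
\cite{EHKKRS23} & $1-O(\sqrt[3]{\eps\log(1/\eps)})$ & $O(\log s\log|\Pi|)$ & Adaptive\\ \hline
\cite{FHRW24}, reproved here & $1-O(\sqrt{\eps\log\log(1/\eps)})$ & $O(\log s\log|\Pi|)$ & Adaptive\\ \hline
\end{tabular}
\caption{High-rate schemes. The space bounds treat $\eps$ as a constant.}\label{tab:prev}
\end{table}

\paragraph{Our result.}
We give a simpler proof of the main theorem of \cite{FHRW24}. As in that paper, $\eps$ is small and $|\Pi|$ is large; we make the second condition explicit.

\begin{theorem}\label{thm:main}
Let $\eps>0$ be smaller than a suitable absolute constant, and let $\Pi$ be a two-party protocol with $s$ states and length $d\ge\eps^{-2}$. There is a private-coin protocol $\Pi'$ that simulates $\Pi$ with probability at least $1-3d^{-10}$ against every adaptive adversary who flips at most an $\eps$ fraction of the transmitted bits. The rate of $\Pi'$ is $1-O(\sqrt{\eps\log\log(1/\eps)})$, and each party uses $O_\eps(\log s\log d)$ bits of memory.\footnote{The precise bound is $O(\log s\log d+\eps^{-1}\log\log(1/\eps)\cdot\log d\,(\log\log d)^2)$. The second term is larger than its counterpart in \cite{FHRW24}, but for fixed $\eps$ both are $o(\log s\log d)$.} If $\Pi$ runs in time $T$, then $\Pi'$ runs in time $T\cdot\poly(d/\eps)$.
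\end{theorem}

\begin{remark}[Speaking order and silent rounds]\label{rem:models}
Theorem~\ref{thm:main} holds in both models. In the speak-or-listen model, a round in which both parties listen is \defn{silent}, and it delivers arbitrary bits at no cost to the adversary. In Theorem~\ref{thm:main} these bits may be any function of $\Pi$, the inputs and the round number. The wording of the model in \cite{FHRW24} also lets the adversary choose them after seeing the hash seeds. The analysis there does not cover that case, because its union bound counts only the positions of the flipped bits (see Section~\ref{sec:open}). We do not obtain \eqref{eq:rate} in that case either. What we prove for it is the following.
\end{remark}

\begin{theorem}\label{thm:silent}
If the adversary also chooses the bits heard in silent rounds adaptively, then Theorem~\ref{thm:main} holds with rate $1-O(\sqrt{\eps\log(1/\eps)})$.
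\end{theorem}

The only outside facts we use are an explicit family of finite fields and an efficiently decodable, asymptotically good code.

\paragraph{Related work.}
Interactive coding began with Schulman \cite{Sch92,Sch96}, who introduced rewinding and meeting points. Kol and Raz \cite{KR13} were the first to obtain rates approaching $1$, for random noise. See \cite{Gel17} for a survey.

Many of our ingredients come from the papers in Table~\ref{tab:prev}. From \cite{H14} we take voting at doubling scales, a separate test of whether the two votes are synchronized, a coded seed exchange at the outset, and a two-layer hash whose first layer is analyzed by a union bound over error patterns. Storing only geometrically spaced meeting points is due to \cite{HR18}, and hash chaining to \cite{CLPS20,EHKKRS23}. We follow \cite{FHRW24} in stamping transcripts with iteration numbers and in refreshing the chain once per block with a coded seed. Inner and outer schemes are combined in \cite{GHKRW18,EHKKRS23}. The new parts, as far as we know, are the rewinding procedure with clock-indexed meeting points, its analysis, and its use at two levels so that a damaged block is partly kept.

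\section{Technical Overview}\label{sec:tech}

\subsection{Meeting Points on the Clock}

In \cite{FHRW24}, a meeting point is a depth in $\Pi$. A party that is driven deep into $\Pi$ forgets points that the other still holds, and a cheap attack can later force a long rewind. That paper handles this with a third meeting point, a potential function, and a classification of the ``sneaky attacks'' during which the potential drops.

For us, a meeting point is a time. Rewinding to $p$ means deleting whatever was simulated after time $p$. A party that begins a recovery at time $a$ can rewind to any time in a set $M(a)$ that depends on $a$ alone. Two parties that begin together therefore try the same points in the same order, and no point is ever missing. Our main technical lemma (Lemma~\ref{lem:main}) says that $F$ faulty steps waste only $O(F)$ steps of the resulting procedure.

\subsection{Remaining Challenges}

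The procedure needs equality tests between the parties' histories. We supply them by running it at two levels.

\paragraph{Challenge 1: Comparing histories that are not stored.}
In the outer run, a step is a \emph{block} of slightly more than logarithmic length. A block has room for coded messages that carry $O(\log d)$-bit chained hashes, and with high probability these hashes never collide.

\paragraph{Challenge 2: One flip should not cost a whole block.}
Inside a block we run the procedure again, now storing everything, with steps of about $\eps^{-1/2}$ rounds called \emph{iterations}. At the end of the block the parties keep a common prefix of what they simulated.

\paragraph{Challenge 3: Very short tests.}
An iteration can spare only $O(\log\log(1/\eps))$ bits, so the inner tests use the two-layer hash of \cite{H14}. Every block that matters starts from one of the at most $d+1$ states on the correct path. Hence one short list of independent first-layer seeds serves all blocks, and no pseudorandom generator is needed.

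\subsection{Open Problems}\label{sec:open}

We do not know whether \eqref{eq:rate} is attainable in the setting of Theorem~\ref{thm:silent}. Here, informally, is the obstacle. Suppose that the first bit of $\Pi$ decides who speaks in all later rounds. A single flip can leave both parties listening. In the protocol of \cite{FHRW24}, the adversary then picks about $\eps^{-1/2}$ transcript bits per iteration for free. The first hash layer is a linear map that it knows, with only $O(\log(1/\eps))$ output bits, so it can expect to maintain a collision by solving linear equations. We avoid this by lengthening the first layer, which is where Theorem~\ref{thm:silent} loses rate.

\section{Definitions and Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and the constants in $O(\cdot)$ are absolute.

\subsection{The original protocol $\Pi$}

As in \cite{FHRW24}, $\Pi$ is a rooted DAG with $s$ \defn{states} and depth $d=|\Pi|$, so $s>d$. Each non-terminal state is owned by one party and has outgoing edges labeled $0$ and $1$. The owner's transition function, which incorporates that party's input, \defn{prescribes} the bit to send. Each party has oracle access to the DAG and to its own transition function. A query takes time at most $T$ and is not charged to memory. To \defn{simulate} $\Pi$, both parties must output the terminal state of the noiseless execution.

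We give each terminal state a loop labeled $0$, prescribed by both parties. The noiseless transcript is then an infinite string $\pi$. A string that, read from the root, obeys the prescriptions of both parties is a prefix of $\pi$.

A party \defn{idles} by sending zeros (on its own turns, in the alternating model) and ignoring what it hears. It \defn{runs $\Pi$} by sending the prescribed bit at its own states, listening at the other party's states, and recording and following the bit sent or heard. At a terminal state it idles and records $0$.

\subsection{The adversary}

The adversary knows $\Pi$, the inputs and everything transmitted so far, and we may fix its coins. Our $\Pi'$ will have at most $2d$ rounds, each with at most two transmissions. It therefore suffices to tolerate
\[ E=\lfloor 4\eps d\rfloor \]
flips. If both parties speak in a round, neither hears anything. Silent rounds are as in Remark~\ref{rem:models}: except in Section~\ref{sec:silent}, the bits that would be heard in each of them are fixed before the parties toss any coins.

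\subsection{Meeting points}

For integers $a,j\ge0$, let $p_j(a)$ be the largest multiple of $2^j$ that is at most $\max\{0,a+1-2^j\}$. Then
\begin{equation}\label{eq:mp}
p_0(a)=a \qquad\text{and}\qquad p_j(a)\ge a+2-2^{j+1}.
\end{equation}
So every $p_j(a)$ belongs to
\[ M(a)=\bigl\{p\in\{0,\dots,a\}\ :\ 2^j\mid p\text{ and }a-p<2^{j+1}\text{ for some }j\ge0\bigr\}. \]
Each $j$ contributes at most two points, and only the point $0$ once $2^j>a$. Thus $|M(a)|=O(\log(a+2))$. It is also immediate that
\begin{equation}\label{eq:mono}
M(a')\cap[0,a]\subseteq M(a)\qquad\text{whenever }a'\ge a.
\end{equation}

\subsection{Hash functions and codes}

The following hash family is standard; compare \cite{AGHP92}.

\begin{lemma}\label{lem:hash}
For $L\ge1$ and $0<\delta\le1/2$, there is a function $h(\xi,z)$ with $L$-bit inputs $\xi$, seeds $z$ of $O(\log(L/\delta))$ bits and outputs of $\lceil\log(2/\delta)\rceil$ bits, such that $\Pr_z[h(\xi,z)=h(\xi',z)]\le\delta$ for all $\xi\ne\xi'$. It can be evaluated in time $\poly(L,\log(1/\delta))$ and work space $O(\log(L/\delta))$.
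\end{lemma}
\begin{proof}
Put $o=\lceil\log(2/\delta)\rceil$, and let $q\ge o+\log L$ be minimal of the form $2\cdot3^i$. Then $X^q+X^{q/2}+1$ is irreducible over $\mathbb F_2$ \cite[Ch.~1]{vL99}, which gives an explicit field $\mathbb F_{2^q}$. For $z=(\alpha,\beta)\in\mathbb F_{2^q}^2$, output the first $o$ coordinates of $\beta\sum_i\xi_i\alpha^{i-1}$. The sums for $\xi$ and $\xi'$ agree with probability at most $L/2^q\le2^{-o}$. If they differ, then $\beta$ times their difference is uniform, and the outputs agree with probability $2^{-o}$.
\end{proof}

We also use the following consequence of Justesen's construction \cite{Jus72}, obtained by padding the message: for every $k$ there is a binary code with $k$ message bits and length $O(k)$ that corrects any $k$ errors, with encoding and decoding in time $\poly(k)$. Space $O(k)$ suffices. Indeed, the inner blocks have length $O(\log k)$ and can be decoded by exhaustive search, and Berlekamp--Massey decoding of the outer Reed--Solomon code stores $O(1)$ polynomials of $O(k)$ bits.

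\begin{lemma}\label{lem:code}
For $k,g\ge1$, a $k$-bit message can be sent in $O(k+g)$ rounds, in time $\poly(k+g)$ and space $O(k+\log g)$, so that it arrives intact if fewer than $g$ of these rounds are flipped.
\end{lemma}
\begin{proof}
Encode the message and send each code bit $2\lceil g/k\rceil-1$ times in a row. The receiver takes majorities and decodes. A wrong majority requires at least $g/k$ flips, so fewer than $k$ majorities are wrong.
\end{proof}

We say that such a message is sent with \defn{protection $g$}.

\section{Protocol}\label{sec:protocol}

\subsection{The rewinding procedure}

Each party keeps a \defn{log} $x$, which is a set of \defn{entries} $(t,\sigma)$ with distinct \defn{stamps} $t\ge1$ and \defn{payloads} $\sigma$. We write $x_{\le p}$ for the set of entries with stamp at most $p$.

Algorithm~\ref{alg:rewind} proceeds in \defn{steps}, each made of two parts of fixed length. In the \defn{verification} part, each party submits two values. For each value it gets an answer, possibly wrong, saying whether the other party's corresponding value is equal or different. In the \defn{computation} part, a party either \defn{works}, which produces a payload, or idles. The decision at the end of a phase is taken between the two parts of its last step.

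\begin{algorithm}[ht]
\caption{$\Rewind(N)$, for either party. Stop after exactly $N$ steps, even in mid-session.}\label{alg:rewind}
\begin{algorithmic}[1]
\State $x\gets\emptyset$
\Loop \Comment{each pass is a \textbf{session}}
  \State $a\gets$ the number of steps completed so far
  \For{$j=0,1,2,\dots$} \Comment{\textbf{phase} $j$}
    \State $p\gets p_j(a)$
    \State Submit $a$ and $x_{\le p}$ in each of the next $2^j$ steps.
    \State For each of the two values take the majority answer (a tie means ``different'').
    \If{the majority for $a$ is ``different''}
      \State End the session.
    \ElsIf{the majority for $x_{\le p}$ is ``equal''}
      \State $x\gets x_{\le p}$
      \State If $j=0$, work to get a payload $\sigma$, and add $(a+1,\sigma)$ to $x$. \label{line:work}
      \State End the session.
    \EndIf
  \EndFor
\EndLoop
\end{algorithmic}
\end{algorithm}

A party idles in every computation part except on Line~\ref{line:work}. When nothing goes wrong, each session is a single step that adds one entry.

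\subsection{The full protocol}

\paragraph{Parameters.}
Let $C=288$, let $r$ be the least even integer that is at least $\sqrt{\log\log(1/\eps)/\eps}$, and set
\[ m=r\lceil\log d\cdot\log\log d\rceil,\qquad n=\bigl\lceil(d/r+173C\eps d)/m\bigr\rceil. \]
Since $\eps$ is small and $d\ge\eps^{-2}$, both $r$ and $d$ exceed any absolute constant we need, and $r\le d^{0.3}$. Hence
\begin{equation}\label{eq:params}
m\log m\le\sqrt d\le\eps d,\qquad nm=d/r+O(\eps d)\le 2d/r,\qquad \log d\cdot\log m=O(m).
\end{equation}
We take three hash functions from Lemma~\ref{lem:hash}.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & Input length & Collision bound & Output length & Seed length\\ \hline
$h_1$ & $m(r+1)$ & $\delta_1=r^{-34}$ & $O(\log r)$ & $O(\log m)$\\
$h_2$ & output length of $h_1$ & $\delta_2=1/(64C)$ & $O(1)$ & $O(\log\log r)$\\
$h_3$ & $d$ & $\delta_3=d^{-13}$ & $O(\log d)$ & $O(\log d)$\\ \hline
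\end{tabular}
\end{center}
The protocol $\Pi'$ consists of a setup and then an outer run, which calls inner runs.

\paragraph{Setup.}
Alice draws independent seeds $S_1,\dots,S_m$ for $h_1$ and sends them as one message with protection $E+1$. They always arrive intact.

\paragraph{The inner run from a state $v$.}
This is $\Rewind(m)$. Its steps are called \defn{iterations}, its log is denoted $y$, and its payloads are $r$-bit \defn{chunks}. Submitted values are encoded in $m(r+1)$ bits; a log uses one presence bit and $r$ further bits per stamp.
\begin{itemize}
\item \emph{Verification in iteration $i$.} Alice draws a fresh seed $\rho$ for $h_2$ and sends it uncoded. For each of its two values $\xi$, each party sends $h_2(h_1(\xi,S_i),\rho)$ uncoded. Its answer is ``equal'' if the hash it receives matches the one it sent.
\item \emph{Work.} Follow the chunks of $y$ from $v$, and run $\Pi$ for $r$ rounds from the state reached. The payload is the string of $r$ recorded bits.
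\end{itemize}

\paragraph{The outer run.}
This is $\Rewind(n)$, and its steps are called \defn{blocks}. A payload is a pair $(z,y)$, where $z$ is a seed for $h_3$ and $y$ is an inner log. An outer log $x$ \defn{spells} the concatenation of all its chunks in order, and $\st(x)$ is the state to which this string leads from the root. The \defn{name} of a log is defined by $\nm(\emptyset)=(0,0,0)$ and, when $t$ exceeds all stamps of $x$,
\[ \nm\bigl(x\cup\{(t,(z,y))\}\bigr)=\bigl(t,\ z,\ h_3((\nm(x),y),z)\bigr). \]
A name has $O(\log d)$ bits, so the input to $h_3$ can be padded with zeros to $d$ bits.
\begin{itemize}
\item \emph{Verification.} Each party sends $a$ and $\nm(x_{\le p})$ with protection $m$, and compares what it receives with what it sent.
\item \emph{Work.}
\begin{enumerate}
\item Perform the inner run from $\st(x)$, obtaining $y$. Let $y^\ell=y_{\le m+1-2^\ell}$ for $0\le\ell\le\lceil\log(m+1)\rceil$. The last of these prefixes is empty.
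\item Alice then draws a fresh seed $z$ for $h_3$ and sends it with protection $m$.
\item Each party sends the list of hashes $h_3((\nm(x),y^\ell),z)$, as one message with protection $m$. Its payload is $(z,y^\ell)$, where $\ell$ is the first position at which the list received agrees with the list sent (or the last position, if there is none).
\end{enumerate}
\end{itemize}
At the end, each party outputs $\st(x)$.

\paragraph{What is stored.}
The outer log itself is not stored. Call $(\st(x),\nm(x))$ the \defn{summary} of $x$. During a session with start $a$, a party keeps the summary of $x_{\le q}$ for each $q\in M(a)$. These include the summaries of $x$ and of every $x_{\le p_j(a)}$, which are all that the session uses.

Suppose the session ends after step $a'$ with log $x'$, and let $q\in M(a')$. If $x'_{\le q}$ contains a new entry, then it equals $x'$, whose summary is computed from that of $x$ and the new entry. Otherwise $x'_{\le q}=x_{\le\min\{q,p\}}$, where $p\in M(a)$ is the point rewound to, or $p=a$ if there was no rewind. By \eqref{eq:mono}, $\min\{q,p\}\in M(a)$, so this summary is already stored.

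\begin{remark}[Alternating protocols]\label{rem:alt}
Suppose $\Pi$ is alternating. Since $r$ is even, every chunk has the same alternating order. All other communication has a fixed order, and dummy rounds make it alternate at a constant factor in its length. So $\Pi'$ is alternating, and the analysis below applies unchanged.
\end{remark}

\section{Analysis}\label{sec:analysis}

We state the main technical lemma in Section~\ref{sec:maintech}, control hash collisions in Section~\ref{sec:hash}, and then prove the two theorems.

\subsection{Definitions and Main Technical Lemma}\label{sec:maintech}

\begin{definition}
A step of $\Rewind$ is \defn{faulty} if some party gets a wrong answer in it, or if both parties work from equal logs and get different payloads. A step is \defn{useful} if both parties work in it from equal logs, they get the same payload, and neither ever deletes the resulting entry.
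\end{definition}

Deleting an entry deletes all later ones. So if step $t$ is useful, then the final logs agree on all stamps up to $t$.

\begin{lemma}[Main technical lemma]\label{lem:main}
In any execution of $\Rewind(N)$ with $F$ faulty steps, at most $CF$ steps are not useful.
\end{lemma}

This is a deterministic statement about Algorithm~\ref{alg:rewind} alone. We prove it in Section~\ref{sec:mainproof}.

\begin{definition}
A block is \defn{aligned} if both parties work in it from equal outer logs. An \defn{error} in the inner run of an aligned block is a wrong answer, or a computation round in which a flipped bit is heard. Let $g_t$ be the number of errors in aligned block $t$, and let $G$ be the sum of the $g_t$.
\end{definition}

Every faulty iteration of an aligned block contains an error. By Lemma~\ref{lem:main},
\begin{equation}\label{eq:inner}
\text{at most $Cg_t$ iterations of aligned block $t$ are not useful.}
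\end{equation}
Each chunk is produced from the state reached by the chunks before it, and only suffixes are ever discarded. So the string spelled by a party's log always obeys that party's prescriptions, and
\begin{equation}\label{eq:correct}
\text{a common prefix of the two outer logs spells a prefix of $\pi$.}
\end{equation}
In particular, every aligned block starts from one of the at most $d+1$ states visited by $\pi$.

\subsection{Hash Function Analysis}\label{sec:hash}

\begin{lemma}[Names identify logs]\label{lem:names}
With probability at least $1-d^{-10}$, both of the following hold.
\begin{enumerate}
\item[(a)] In each block in which both parties work, no input of Alice's to $h_3$ collides with a different input of Bob's under the seed that Alice draws.
\item[(b)] At all times, a prefix of Alice's outer log and a prefix of Bob's have the same name only if they are equal.
\end{enumerate}
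\end{lemma}
\begin{proof}
The inputs in a block are fixed before its seed is drawn. There are $n\le d$ blocks, each with fewer than $d^2$ pairs of inputs, so (a) fails with probability at most $d^3\delta_3=d^{-10}$.

We deduce (b) by induction on the number of entries. Only the empty log has name $(0,0,0)$. If two nonempty prefixes have the same name $(t,z,\cdot)$, then both last entries were created in block $t$, and both contain the seed $z$ that Alice drew there. By (a), they contain the same inner log, and the prefixes preceding them have the same name. Those prefixes are equal by induction.
\end{proof}

\begin{lemma}[There are few errors]\label{lem:errors}
With probability at least $1-2d^{-10}$, we have $G\le56\eps d$.
\end{lemma}
\begin{proof}
Consider only iterations of aligned blocks. Iteration $i$ has an \emph{$h_1$-collision} if, in one of its two comparisons, the values differ but their images under $h_1(\cdot,S_i)$ agree. It has an \emph{$h_2$-collision} if, in one of them, these images differ but collide under $h_2(\cdot,\rho)$, where $\rho$ is the seed Alice draws. Let $K_1$ and $K_2$ count the iterations of the two kinds. An iteration has four answers, and all are right unless it has a collision or a flip in its verification part. Therefore
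\begin{equation}\label{eq:G}
G\le4(E+K_1+K_2).
\end{equation}

\emph{The first layer.}
An inner run has $m(r+4)\le2mr$ possible locations for errors, namely $r$ rounds and four answers per iteration. Call a set of locations a \emph{pattern}. A block number, a common starting state and a pattern determine every value submitted in the inner run, \emph{without reference to any seed}: execute $\Rewind(m)$, flipping the listed rounds and making exactly the listed answers wrong.

Fix a block number, a state visited by $\pi$, and an integer $k$ with $m/r\le k\le m$. The number of patterns of size at most $16k$ is at most $(2emr/(16k))^{16k}\le r^{32k}$. The number of sets of $k$ iterations is at most $(er)^k$. The seeds $S_i$ are independent, so for a fixed pattern, $k$ given iterations all have $h_1$-collisions with probability at most $(2\delta_1)^k$. Hence the probability that some pattern of size at most $16k$ yields $k$ iterations with $h_1$-collisions is at most
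\begin{equation}\label{eq:union}
(r^{32}\cdot er\cdot2\delta_1)^k\le2^{-k}.
\end{equation}
Summing over block numbers, states and $k$ gives at most $n(d+1)2^{1-m/r}\le d^{-10}$.

Outside this event, if aligned block $t$ has exactly $k$ iterations with $h_1$-collisions, then $k<m/r$ or $g_t>16k$. Summing over blocks, and using \eqref{eq:params} and $r^2\ge1/\eps$,
\[ K_1\le G/16+nm/r\le G/16+2\eps d. \]

\emph{The second layer.}
Call an iteration \emph{dangerous} if the values differ in one of its comparisons, and let $D$ be the number of dangerous iterations. A useful iteration is not dangerous, so $D\le CG$ by \eqref{eq:inner}. The inputs to $h_2$, and whether the iteration is dangerous, are determined before $\rho$ is drawn. Given the past, an $h_2$-collision has probability at most $\gamma=2\delta_2=1/(32C)$ in a dangerous iteration, and probability zero otherwise. Since $(1+\gamma)2^{-2\gamma}\le1$, the running value of $2^{K_2-2\gamma D}$ is a supermartingale starting at $1$. By Markov's inequality, except with probability $2^{-\eps d}\le d^{-10}$,
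\[ K_2\le2\gamma D+\eps d\le G/16+\eps d. \]

Substituting both bounds and $E\le4\eps d$ in \eqref{eq:G} gives $G\le G/2+28\eps d$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Correctness.}
With probability at least $1-3d^{-10}$, the conclusions of Lemmas~\ref{lem:names} and~\ref{lem:errors} hold. Assume that they do. Call a block \emph{light} if it contains fewer than $m$ flips.

\begin{claim}\label{cl:block}
A light block is not faulty. If a light block $t$ is aligned, then its payload contains at least $m-3Cg_t$ chunks.
\end{claim}
\begin{proof}
The verification messages arrive intact, so the answers are right by Lemma~\ref{lem:names}(b). It remains to consider an aligned block. There the seed and the two lists also arrive intact. By Lemma~\ref{lem:names}(a), the lists agree at position $\ell$ exactly when the two copies of $y^\ell$ are equal. So the parties choose the same $\ell$ and the same payload.

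Let $b\le Cg_t$ be the number of iterations that are not useful. The inner logs agree on all stamps up to the last useful iteration, and hence up to $m-b$. So the lists agree whenever $2^\ell-1\ge b$, and the chosen $\ell$ satisfies $2^\ell-1\le2b$. Passing to $y^\ell$ therefore discards at most $2b$ of the $m-b$ entries from useful iterations.
\end{proof}

At most $E/m$ blocks are not light. By Claim~\ref{cl:block} and Lemma~\ref{lem:main}, applied now to the outer run, at least $n-(C+1)E/m$ blocks are both light and useful. These blocks are aligned, and their entries lie in a common prefix of the final logs. The number of chunks in that prefix is at least
\[ nm-(C+1)E-3CG\ \ge\ nm-173C\eps d\ \ge\ d/r. \]
By \eqref{eq:correct}, the strings spelled by both logs begin with the first $d$ bits of $\pi$. Both parties therefore output the correct terminal state.

\paragraph{Rate.}
By \eqref{eq:params}, the setup takes $O(E+m\log m)=O(\eps d)$ rounds. A block has five protected messages of $O(\log d\log m)=O(m)$ bits, which take $O(m)$ rounds in all. It also has $m$ iterations of $r+O(\log\log r)$ rounds. Thus
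\begin{align*}
|\Pi'|&=O(\eps d)+\bigl(d/r+O(\eps d)\bigr)\bigl(r+O(\log\log r)\bigr)\\
&=d\Bigl(1+O\Bigl(\eps r+\frac{\log\log r}{r}\Bigr)\Bigr)
=d\Bigl(1+O\bigl(\sqrt{\eps\log\log(1/\eps)}\bigr)\Bigr).
\end{align*}
In particular $|\Pi'|\le2d$, as we assumed when defining $E$.

\paragraph{Memory.}
A party stores $O(\log d)$ summaries, each of $O(\log s+\log d)=O(\log s)$ bits. The seeds $S_i$, the current inner log, the counters, and the work space for hashing and coding take $O(m(r+\log m))=O(r^2\log d\,(\log\log d)^2)$ bits. The total is $O_\eps(\log s\log d)$.

\paragraph{Time.}
There are at most $d$ iterations and at most $d$ blocks. Each of them, and the setup, uses $\poly(d)$ oracle queries, copies of states and further bit operations. The running time is therefore $T\cdot\poly(d)$. \qed

\subsection{Proof of Theorem~\ref{thm:silent}}\label{sec:silent}

Let $r$ be the least even integer that is at least $\sqrt{\log(1/\eps)/\eps}$, and let $\delta_1=r^{-34}2^{-32Cr}$. The estimates \eqref{eq:params} still hold.

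We used the assumption on silent rounds only once, to say that a pattern determines an inner run. In a useful iteration the parties are at the same state in every round, so no round is silent. By \eqref{eq:inner}, an aligned block with at most $16k$ errors has at most $16Ckr$ silent rounds. Extend each pattern by a string of $32Ckr$ bits, which lists in order what the two parties hear in silent rounds (and use zeros if it runs out). The extended pattern determines the run. The number of patterns grows by a factor $2^{32Ckr}$, which the new $\delta_1$ cancels in \eqref{eq:union}. The rest of the correctness proof is unchanged.

Now $h_1$ has outputs of $O(r)$ bits and seeds of $O(r+\log m)$ bits. The memory and time calculations already allow for this. The setup takes $O(\eps rd)$ rounds, and a seed for $h_2$ has $O(\log r)$ bits. Hence $|\Pi'|/d=1+O(\eps r+(\log r)/r)=1+O(\sqrt{\eps\log(1/\eps)})$. \qed

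\section{Proof of Main Technical Lemma}\label{sec:mainproof}

\emph{Time $t$} is the moment after step $t$, and $(u,w]$ denotes the steps $u+1,\dots,w$. A time is \defn{calm} if the two logs are equal and neither party is in mid-session. Time $0$ is calm. Cutting $(0,N]$ at the calm times divides it into \defn{episodes}, and each session lies within one episode. We will show that an episode can be long only if a constant fraction of its steps are faulty.

\paragraph{How far a rewind reaches.}
Let $u$ be calm and $u'\ge u$. Then
\begin{equation}\label{eq:reach}
\text{every entry added or deleted during $(u,u']$ has its stamp in $(2u-u',u']$.}
\end{equation}
This is clear for additions. A session that starts at time $a\ge u$ and rewinds at the end of phase $j$, by time $u'$, has lasted $2^{j+1}-1\le u'-u$ steps. By \eqref{eq:mp}, it keeps all stamps up to $p_j(a)\ge a+2-2^{j+1}>2u-u'$.

\paragraph{How a phase ends.}
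Sessions with the same start have the same phase boundaries, and before time $N$ a session can end only at such a boundary. So during a phase of one party, the other party's value of $a$ is either different in every step or equal in every step. In the second case we call the phase \defn{shared}. Both parties are then in the same phase, with the same $p$, and they compare the same two prefixes throughout.

Call phase $j$ of a session \defn{spoiled} if it contains at least $2^{j-1}$ faulty steps. In a complete phase that is not spoiled, a strict majority of the steps give right answers to both parties. Such a phase has one of three outcomes:
\begin{enumerate}
\item[(i)] If it is not shared, the party ends its session.
\item[(ii)] If it is shared and the prefixes differ, both parties continue their sessions.
\item[(iii)] If it is shared and the prefixes agree, it ends at a calm time. (For $j=0$, the one step is not faulty, so both parties add the same entry.)
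\end{enumerate}

\begin{claim}\label{cl:episode}
An episode $(u,w]$ with $f\ge1$ faulty steps has length $w-u\le144f$.
\end{claim}
\begin{proof}
Call a session spoiled if one of its last two phases is spoiled. A spoiled session with last phase $j$ has fewer than $2^{j+1}$ steps, of which at least $2^{j-2}$ are faulty. So each party's spoiled sessions cover at most $8f$ steps of the episode. If the spoiled sessions of the two parties cover the whole episode, we are done.

Otherwise, take the first uncovered step. Let $(a,b]$ be the longer of the two sessions containing it, and let $j$ be the last phase of this session. The session is not spoiled, and all of $(u,a]$ is covered, so
\[ a-u\le16f. \]

We first show that phase $j$ is shared and that $b=w$. If $j=0$, both sessions consist of the same single step, so the phase is shared. If $j\ge1$, then phase $j-1$ is complete and not spoiled, and it did not end the session. Its outcome was therefore (ii), so again phase $j$ is shared. Now either $b=N$, or phase $j$ is complete and ends the session, in which case its outcome is (iii). In both cases $b=w$.

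If $j=0$, this gives $w-u\le16f+1$. If $j\ge1$, let $p=p_{j-1}(a)$. By outcome (ii), the two logs at time $a$ differ at some stamp in $[1,p]$. They were equal at time $u$, so $p>2u-a$ by \eqref{eq:reach}. Since $p\ge1$, the definition of $p_{j-1}(a)$ also gives $p\le a+1-2^{j-1}$. Together these give $2^{j-1}\le2(a-u)$. Hence $w-a<2^{j+1}\le8(a-u)$, and $w-u\le9(a-u)\le144f$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By (iii), an episode with no faulty step is a single step, in which the parties work from equal logs, add the same entry and delete nothing. For every other episode $(u,w]$, mark the steps in $(2u-w,w]$. By Claim~\ref{cl:episode}, at most $288F$ steps are marked. An unmarked step is an episode with no faulty step, and by \eqref{eq:reach} neither party ever deletes its entry. So every unmarked step is useful.
\end{proof}

\end{document}
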